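\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Polar Coding for Secrecy via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polar codes achieve the secrecy rate $I(W_m)-I(W_e)$ over every
binary-input degraded wiretap channel. The known proofs rest on the channel
polarization theorem and on a second theorem about its speed. This note gives
a short proof that assumes neither. Both the rate loss and the leakage are
bounded by the capacity that polar codes leave unused, and this quantity is
shown to vanish by a maximum principle on the tree of subchannels. The code,
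its $O(N\log N)$ complexity and its error probability $O(2^{-N^\beta})$,
$\beta<1/2$, are unchanged, and no symmetry is required. The companion result
on key agreement over fading erasure channels is then obtained by counting
linear equations.
\end{abstract}

\section{Introduction}

Information theoretic secrecy goes back to Shannon~\cite{Shannon}.
Wyner~\cite{Wyner} showed with random codes that no key is needed when the
eavesdropper sees a degraded version of the main channel. Ar{\i}kan's polar
codes~\cite{Arikan} made this constructive. Koyluoglu and El
Gamal~\cite[Theorem 5]{KEG} proved that they achieve the secrecy rate
$I(W_m)-I(W_e)$ for every binary-input degraded wiretap channel, and went on to
give a key agreement scheme for fading channels. For symmetric channels, the
wiretap result was found independently by Mahdavifar and Vardy~\cite{MV}, Hof
and Shamai~\cite{HS}, and Andersson \emph{et al.}~\cite{Andersson}.

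Most of the work behind these proofs lies in the results they import: the
polarization theorem~\cite{Arikan}, the rate of polarization~\cite{AT}, and
the degradation lemma for subchannels~\cite{Korada}. The first was simplified
by Alsan and Telatar~\cite{Alsan}. The second was simplified by
Tal~\cite{Tal}, whose argument takes almost sure polarization as its
hypothesis. The shortest route known to us thus establishes polarization,
upgrades it to fast polarization, and only then bounds the leakage.

This note replaces the imported results by one statement with a direct proof
(Lemma~\ref{lem:main}): the subchannels that a polar code freezes have total
capacity $o(N)$. We bound the unused capacity below each node of the subchannel
tree by $2\ell$ and by $8/\ell$, where $\ell$ is the negative logarithm of the
Bhattacharyya parameter of that node. If the supremum over the tree were
positive, the value of $\ell$ at a near-maximizer could be neither small nor
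large. But the plus child of a near-maximizer is again one, and its $\ell$ is
twice as large. No martingale convergence, bootstrapping, or estimate of the
gap $I(W^+)-I(W^-)$ is involved.

We are not aware of an earlier use of this maximum principle for polar codes.
The other ingredients have precedents. Dividing $\ell$ by $2$ to the number of
plus steps is the device of Hassani and Urbanke~\cite{HU}; a first moment here
takes the place of their run-length analysis. Repeated squaring of the
Bhattacharyya parameter drives the earlier proofs too, see
e.g.~\cite{STA}. Bounding the leakage by a sum of subchannel capacities is
due to Mahdavifar and Vardy~\cite[Lemma 15]{MV} (see also~\cite{MA}). All of
the inequalities needed for the wiretap theorem are proved below. From the
theory of polar codes we take only the recursive description of the
subchannels and the operation count of the algorithms.

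\section{Notations}

Logarithms are to base $2$, and $N=2^n$. We write $u_1^i=(u_1,\dots,u_i)$ and
$u_\Ac=(u_i:i\in\Ac)$, and use a bar, as in $\bar Y$, for a whole vector of
length $N$. Complements of index sets are taken in $\{1,\dots,N\}$. A number
$\beta\in(0,\frac12)$ is fixed throughout, and $\delta_N=2^{-N^\beta}/N$.

\section{Polar Codes}

Let $W$ be a binary-input discrete memoryless channel (B-DMC) with uniform
input $X$ and output $Y$. Put $I(W)=I(X;Y)$ and
$\Lambda=W(Y|X\oplus1)/W(Y|X)$. The Bhattacharyya parameter is
\[
Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}=E\sqrt\Lambda ,
\]
and we set $\ell(W)=-\log Z(W)\in[0,\infty]$. Two independent copies
$(X_1,Y_1)$, $(X_2,Y_2)$ define the channels
\begin{align*}
W^-&: X_1\oplus X_2\to(Y_1,Y_2),\\
W^+&: X_2\to(Y_1,Y_2,X_1\oplus X_2).
\end{align*}
Applying these operations in the order given by a string $s$ of signs yields a
channel $W^s$. We need the following weak forms of inequalities
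from~\cite{Arikan}.

\begin{lemma}\label{lem:step}
Every B-DMC satisfies
\begin{gather}
\ell(W^+)=2\ell(W),\qquad \ell(W^-)\ge\ell(W)-1,\label{eq:step}\\
1-3Z(W)\le I(W)\le2\ell(W).\label{eq:IZ}
\end{gather}
\end{lemma}

\begin{IEEEproof}
The ratio $\Lambda$ equals $\Lambda_1\Lambda_2$ for $W^+$, and
$\frac{\Lambda_1+\Lambda_2}{1+\Lambda_1\Lambda_2}\le
(\sqrt{\Lambda_1}+\sqrt{\Lambda_2})^2$ for $W^-$. Taking square roots and
expectations gives \eqref{eq:step}. Next, $I(W)=E\log\frac2{1+\Lambda}$, and
$\log(1+\Lambda)\le2\log(1+\sqrt\Lambda)\le3\sqrt\Lambda$ gives the lower
bound. With $p=\Pr\{X=0|Y\}$ and $z=2\sqrt{p(1-p)}$ we have $Ez=Z(W)$ and
$E[\frac2{1+\Lambda}|Y]=2-z^2$. By Jensen's inequality, used twice,
$I(W)\le\log(2-Z(W)^2)\le\log Z(W)^{-2}$.
\end{IEEEproof}

Let $\bar U$ be uniform on $\{0,1\}^N$, and send
$\bar X=\bar UB_NF^{\otimes n}$ over $W$. Here $B_N$ is the bit-reversal
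permutation and $F=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
The $i$th subchannel is $W_N^{(i)}:U_i\to(\bar Y,U_1^{i-1})$. Up to a
relabeling of outputs, these $N$ channels are the channels $W^s$ with
$s\in\{-,+\}^n$~\cite[Proposition 3]{Arikan}. The transform is invertible, so
the chain rule gives
\begin{equation}\label{eq:sum}
\sum_{i=1}^NI(W_N^{(i)})=I(\bar X;\bar Y)=NI(W).
\end{equation}

The polar code for $W$ has the information set
\[
\Ac_N(W)=\{i:Z(W_N^{(i)})\le\delta_N\}.
\]
The other bits are frozen, that is, known to the receiver. The successive
cancellation (SC) decoder treats the indices in increasing order. At an
information index it picks a value that maximizes
$W_N^{(i)}(\bar y,\hat u_1^{i-1}|\cdot)$. Encoding and SC decoding take
$O(N\log N)$ operations~\cite[Theorem 5]{Arikan}. A first error at $i$ requires
the ratio $\Lambda^{(i)}$ of $W_N^{(i)}$ to be at least $1$. Hence an error
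implies the event $\Ec=\bigcup_{i\in\Ac_N(W)}\{\Lambda^{(i)}\ge1\}$, and by
Markov's inequality
\begin{equation}\label{eq:err}
\Pr\{\Ec\}\le\sum_{i\in\Ac_N(W)}E\sqrt{\Lambda^{(i)}}\le2^{-N^\beta}.
\end{equation}

The capacity that this code leaves unused is
\[
\Delta_N(W)=\frac1N\sum_{i\notin\Ac_N(W)}I(W_N^{(i)}).
\]

\begin{lemma}\label{lem:main}
For every B-DMC, $\Delta_N(W)\to0$, and consequently $|\Ac_N(W)|/N\to I(W)$.
\end{lemma}

\begin{IEEEproof}
For a finite string $s$ of signs, write $\ell(s)=\ell(W^s)$. Let $W_j$ be
obtained from $W^s$ by applying $j$ further independent fair signs, and define
\[
d(s)=\limsup_{n\to\infty}
E\Big[I(W_{n-|s|})\,\mathbf 1\{Z(W_{n-|s|})>\delta_{2^n}\}\Big].
\]
At the empty string, $d$ equals $\limsup\Delta_N(W)$. We show that $d$ vanishes
identically.

\textbf{Two bounds:}
By \eqref{eq:sum} for $W^s$ we have $EI(W_j)=I(W^s)$, so \eqref{eq:IZ} gives
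\begin{equation}\label{eq:small}
d(s)\le2\ell(s).
\end{equation}
Thus $d(s)=0$ if $\ell(s)=0$. Also $d(s)=0$ if $\ell(s)=\infty$, since then
$Z(W_j)=0$ for all $j$. In the remaining case we claim that
\begin{equation}\label{eq:large}
d(s)\le8/\ell(s).
\end{equation}
Let $b_j$ count the plus signs among the first $j$ added signs. By
\eqref{eq:step}, step $j+1$ lowers $2^{-b_j}\ell(W_j)$ by at most $2^{-b_j}$.
Hence, for all $j$,
\[
\ell(W_j)\ge2^{b_j}\big(\ell(s)-Q\big),\qquad Q=\sum_{t\ge0}2^{-b_t}.
\]
Since $EQ=\sum_{t\ge0}(3/4)^t=4$, the event $Q>\ell(s)/2$ has probability at
most $8/\ell(s)$. Outside it, $\ell(W_j)\ge2^{b_j}\ell(s)/2$. For $j=n-|s|$,
this exceeds $2^{\beta n}+n=-\log\delta_{2^n}$ with probability tending to one,
because $b_j/n\to\frac12>\beta$ in probability. As $I(W_j)\le1$,
\eqref{eq:large} follows.

\textbf{Maximum principle:}
Conditioning on the first added sign gives
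\begin{equation}\label{eq:sub}
2d(s)\le d(s-)+d(s+).
\end{equation}
Suppose that $D=\sup_sd(s)\le1$ is positive, and take strings $s_1,s_2,\dots$
with $0<d(s_j)\to D$. By \eqref{eq:sub}, $d(s_j+)\ge2d(s_j)-D$, so
$d(s_j+)\to D$ as well. Repeating this, $d(s_j{+}^k)\to D$ for each fixed $k$,
where ${+}^k$ stands for $k$ plus signs. But $\ell(s_j{+}^k)=2^k\ell(s_j)$, so
\eqref{eq:small} and \eqref{eq:large} give
\[
d(s_j)\,d(s_j{+}^k)\le2\ell(s_j)\cdot\frac8{2^k\ell(s_j)}=2^{4-k}.
\]
Therefore $D^2\le2^{4-k}$ for every $k$, a contradiction.

Finally, \eqref{eq:IZ} and \eqref{eq:sum} show that
\[
(1-3\delta_N)\frac{|\Ac_N(W)|}N\le I(W)\le\frac{|\Ac_N(W)|}N+\Delta_N(W),
\]
which gives the second assertion.
\end{IEEEproof}

\section{Secure Transmission over Wiretap Channel}

Alice's input reaches Bob through a B-DMC $W_m$ and Eve through a B-DMC $W_e$.
The wiretap channel is degraded if, for some channel $W_d$,
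\[
W_e(y_e|x)=\sum_{y_m}W_m(y_m|x)W_d(y_e|y_m).
\]
Alice encodes a uniform message $M$ with the help of private random bits, and
$P_e$ is the probability that Bob decodes it incorrectly. A secrecy rate $R$ is
achieved by a sequence of codes if their rates are at least $R-o(1)$, while
$P_e\to0$ and $\frac1NI(M;\bar Y_e)\to0$. The following is the main theorem
of~\cite{KEG}.

\begin{theorem}\label{thm:wiretap}
Polar coding achieves the secrecy rate $I(W_m)-I(W_e)$ over every binary-input
degraded wiretap channel. More precisely, for each $N=2^n$ there is a fixed
frozen vector for which
\begin{align*}
P_e&\le2\cdot2^{-N^\beta},\\
\tfrac1NI(M;\bar Y_e)&\le2\big(\Delta_N(W_m)+\Delta_N(W_e)\big)\to0 .
\end{align*}
Encoding and decoding take $O(N\log N)$ operations.
\end{theorem}

\begin{IEEEproof}

\textbf{Encoding:}
The code is that of~\cite{KEG,MV}. With $\Ac_m=\Ac_N(W_m)$ and
$\Ac_e=\Ac_N(W_e)$, put
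\[
\Sc=\Ac_m\setminus\Ac_e,\qquad\Rc=\Ac_m\cap\Ac_e,\qquad\Fc=\Ac_m^c.
\]
The message is $U_\Sc$, the private random bits are $U_\Rc$, and the frozen
vector is $U_\Fc$. By Lemma~\ref{lem:main}, the rate is at least
$(|\Ac_m|-|\Ac_e|)/N\to I(W_m)-I(W_e)$. For now let $U_\Fc$ be uniform and
public, so that $\bar U$ is uniform.

\textbf{Decoding:}
Bob runs the SC decoder for $W_m$. By \eqref{eq:err}, the average of $P_e$ over
frozen vectors is at most $2^{-N^\beta}$.

\textbf{Security:}
Only the marginal channels matter, so we may generate $\bar Y_e$ from
$\bar Y_m$ through $W_d$. Data processing then gives
$I(U_i;\bar Y_e,U_1^{i-1})\le I(U_i;\bar Y_m,U_1^{i-1})$. Let
$\Bc=\Sc\cup\Fc=\Ac_e^c\cup\Ac_m^c$. By the chain rule, the average leakage is
\begin{align*}
I(U_\Sc;\bar Y_e|U_\Fc)&\le I(U_\Bc;\bar Y_e)
\le\sum_{i\in\Bc}I(U_i;\bar Y_e,U_1^{i-1})\\
&\le N\Delta_N(W_e)+N\Delta_N(W_m),
\end{align*}
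which is $o(N)$ by Lemma~\ref{lem:main}.

Fewer than half of the frozen vectors give more than twice the average error
probability, and the same holds for the leakage. Some frozen vector therefore
meets both bounds.
\end{IEEEproof}

Call $W$ symmetric if $W(y|1)=W(\pi(y)|0)$ for an involution $\pi$ of its
outputs. For a degraded pair of symmetric channels the secrecy capacity is
$I(W_m)-I(W_e)$~\cite{LYC}, and the corollary drawn in~\cite{KEG} follows in
the usual way.

\begin{corollary}\label{cor:sym}
If $W_m$ and $W_e$ are symmetric, then the code achieves the secrecy capacity
with any choice of frozen vector.
\end{corollary}

\begin{IEEEproof}
For either channel, take $\bar a\in\{0,1\}^N$ supported on $\Fc$. Add $\bar a$
to $\bar U$, and apply $\pi$ to the outputs at the positions where
$\bar aB_NF^{\otimes n}$ equals $1$. This preserves the joint law of
$(\bar U,\bar Y)$, the message, and every $\Lambda^{(i)}$, and it acts
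bijectively on $\bar Y$. So the probability of $\Ec$ and the leakage are the
same for all frozen vectors, and equal their averages.
\end{IEEEproof}

\section{Secret Key Agreement over Fading Wiretap Channels}

We turn to the second result of~\cite{KEG}. There are $T=LM$ fading blocks of
$N$ channel uses each, grouped into $L$ independent super blocks of $M$ blocks.
In every block, Bob's and Eve's channels are binary erasure channels, whose
capacities $(C_m,C_e)$ are random with a fixed joint law. Alice and Bob know
the current $C_m$ but not the current $C_e$. Eve's view $Y_e^*$ consists of all
her outputs and all the capacities. Put $\rho=E[(C_m-C_e)^+]$.

In block $t$, Alice uses the polar code for Bob's current channel, with zero
frozen bits and $k_t$ uniform information bits. Let $V$ be the string of all
$k=\sum_tk_t$ information bits, and $\hat V$ be Bob's SC estimate of it. The
key is $K=G(V)$. Here $G:\{0,1\}^k\to\{0,1\}^r$ is public and is drawn
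independently from a universal class, meaning that
$\Pr\{G(v)=G(v')\}\le2^{-r}$ for $v\ne v'$~\cite{CW}.

\begin{theorem}\label{thm:key}
Fix $\epsilon^*\in(0,\rho)$, and let
\[
k_0=\lfloor TN(E[C_m]-\epsilon^*)\rfloor,\qquad
r=\lfloor TN(\rho-\epsilon^*)\rfloor .
\]
Put $\eta=\exp(-L{\epsilon^*}^2/8)$. For all sufficiently large $N$, and all
$L$ and $M$, we have $\Pr\{k<k_0\}\le\eta$,
$\Pr\{\hat V\ne V\}\le T2^{-N^\beta}$, and
\[
I(K;Y_e^*,G)\le r-H(K|Y_e^*,G)\le r\eta+2^{1-TN\epsilon^*/2}.
\]
All three bounds tend to zero if, for instance, $M$ is fixed and
$L=N\to\infty$.
\end{theorem}

\begin{IEEEproof}
Erasure channels are symmetric, so by the proof of Corollary~\ref{cor:sym} the
bound \eqref{eq:err} holds with zero frozen bits. A union bound over the blocks
gives the error estimate.

Let $e_t$ be the number of unerased symbols that Eve receives in block $t$, and
put $g_t=(k_t-e_t)^+$ and $g=\sum_tg_t$. Given the capacities,
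$k_t/N\to C_m$ by Lemma~\ref{lem:main}, and $e_t/N\to C_e$ in probability. By
bounded convergence, for large $N$,
\[
E[k_t]/N\ge E[C_m]-\epsilon^*/4,\qquad E[g_t]/N\ge\rho-\epsilon^*/4 .
\]
By Hoeffding's inequality~\cite{Hoeffding}, an average of $L$ independent
variables in $[0,1]$ falls $\epsilon^*/4$ below its mean with probability at
most $\eta$. Applied to the super block averages of $k_t/N$ and of $g_t/N$,
this shows that each of the events $k<k_0$ and $g<r+TN\epsilon^*/2$ has
probability at most $\eta$.

Now fix $Y_e^*=y$, which determines $k$ and $g$. The erasures are independent
of $V$ given the capacities, and each unerased symbol imposes one linear
equation on the bits of its own block. Thus $V$ is uniform on an affine space
of dimension at least $g$. Two independent samples of it have the same image
under $G$ with probability at most $2^{-g}+2^{-r}$. As in~\cite{BBCM}, entropy
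is at least the negative logarithm of the collision probability, so Jensen's
inequality gives
\[
H(K|G,Y_e^*=y)\ge-\log(2^{-g}+2^{-r})\ge r-2^{1+r-g}.
\]
Average over $y$, using the trivial bound $0$ when $g<r+TN\epsilon^*/2$. Since
$H(K)\le r$, the theorem follows.
\end{IEEEproof}

We add two remarks.

1) The proof needs neither Theorem~\ref{thm:wiretap} nor the typical sequence
argument by which~\cite{KEG} passes from Shannon to R\'enyi entropy. For
erasure channels Eve's posterior is exactly uniform, a fact also used
in~\cite{Andersson}.

2) The statement in~\cite{KEG} gives the agreed string the length $k_0$, while
the proof there hashes all the information bits, as we do. Exact length $k_0$
can be arranged when $E[\min\{C_m,C_e\}]>0$, by first compressing $V$ with a
second public universal hash. This adds $2^{-k_0}$ to the collision
probability, and hence the vanishing term $2^{1+r-k_0}$ to the leakage bound.
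In the remaining case $k_0=r$, and exact length cannot be required for every
universal class. Indeed, a random $r\times r$ binary matrix $G$ is singular
with probability at least $\frac12$, so $I(K;G)\ge\frac12-o(1)$ even for a
uniform string.

\section{Discussion}

The wiretap theorem and the key agreement theorem both follow from
$\Delta_N(W)\to0$. That limit requires only the conservation of capacity and
the elementary inequalities of Lemma~\ref{lem:step}. The price of the maximum
principle is that it gives no speed of convergence, for which one must turn to
finer analyses such as~\cite{GX}. The secrecy in Theorem~\ref{thm:wiretap} is
of the weak kind, as in~\cite{KEG}. Strong secrecy can be obtained by chaining
several blocks~\cite{SV}, and is not addressed by the present argument.

\end{document}
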